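\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fano subplanes of translation planes]{Fano subplanes of
translation planes with a regulus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Desarguesian projective plane of odd order has no subplane of order
two. A conjecture attributed to Hanna Neumann asserts that every finite
non-Desarguesian plane has one. We prove this for the plane of any
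spread of $\PG(3,q)$, with $q$ odd, which contains a regulus and is not
invariant under the polarity of that regulus. For $q>324$ we also prove
it for every spread containing two reguli with a common line. This
settles the conjecture for the translation planes of flocks of quadratic
cones, apart from semifield flocks over ten small fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $V$ be a four-dimensional vector space
over $\F_q$. A \emph{spread} of $\PG(3,q)$ is a set $\cS$ of
two-dimensional subspaces of $V$ which partition the nonzero vectors.
The cosets of the members of $\cS$ are the lines of an affine plane,
whose projective completion $\pi(\cS)$ is a translation plane of order
$q^2$. A \emph{regulus} is one of the two families of $q+1$ lines on a
hyperbolic quadric of $\PG(3,q)$. Spreads containing reguli are a major
source of non-Desarguesian planes. They include those of the Hall
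planes, and those attached to flocks of quadratic cones and to the
corresponding generalized quadrangles \cite{GJ,GJT}.

A \emph{Fano subplane} of a projective plane is a subplane of order two,
that is, a quadrangle with collinear diagonal points. Every translation
plane of even order has a Fano subplane, while a Desarguesian plane of
odd order has none. In 1955 Neumann \cite{Neumann} found Fano subplanes
in Hall planes of odd order, and the conjecture that every finite
non-Desarguesian plane has a Fano subplane is usually attributed to her
(see \cite{Tait}). Such subplanes have since been found in generalized
Hall planes \cite{Rahilly}, in subregular planes \cite{FJ}, in certain
translation planes of large dimension \cite{Johnson}, in Hughes planes
\cite{CM}, in Figueroa planes \cite{Petrak}, and in planes of even order
with an orthogonal polarity \cite{Tait}.

We study the conjecture for an arbitrary spread $\cS$ containing a
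regulus $\cR$. The quadric covered by $\cR$ defines a polarity
$L\mapsto L^\perp$. We call $\cS$ \emph{symmetric about} $\cR$ if
$L^\perp\in\cS$ for every $L\in\cS$. Our main result is the following.

\begin{thm}\label{main}
Let $q$ be odd, and let $\cS$ be a spread of\/ $\PG(3,q)$ such that
$\pi(\cS)$ is not Desarguesian. Then $\pi(\cS)$ has a Fano subplane in
each of the following cases:
\begin{enumerate}
\item[(a)] $\cS$ contains a regulus about which it is not symmetric;
\item[(b)] $q>324$, and $\cS$ contains two distinct reguli with a common
member.
\end{enumerate}
\end{thm}

A \emph{flock} of a quadratic cone in $\PG(3,q)$ is a partition of the
points other than the vertex into $q$ conics. Each flock determines a
spread which is a union of $q$ reguli with a common member
\cite{GJ,GJT}, and the plane of this spread is called a \emph{flock
plane}.

\begin{cor}\label{flock}
Let $q$ be odd. Every non-Desarguesian flock plane of order $q^2$ has a
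Fano subplane, except possibly when it is a semifield plane and
\[
q\in\{9,\,25,\,27,\,49,\,81,\,121,\,125,\,169,\,243,\,289\}.
\]
\end{cor}

\begin{cor}\label{groups}
Let $q>324$ be odd, and let $\cS$ be a spread of\/ $\PG(3,q)$ which
contains a regulus. If $\cS$ is a semifield spread, or if some
collineation group of\/ $\PG(3,q)$ acts transitively on $\cS$, then
$\pi(\cS)$ is Desarguesian or has a Fano subplane.
\end{cor}

The closest earlier work is that of Fisher and Johnson \cite{FJ} on
subregular planes, whose spreads are obtained from a Desarguesian spread
by reversing reguli. Theorem~\ref{main} makes no assumption about how
the spread is constructed. In particular, Corollary~\ref{flock} covers
the unknown flocks as well as the known ones. We do not prove Neumann's
conjecture in full, even for spreads containing a regulus. For $q>324$,
the spreads of this kind which remain are those whose reguli are
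pairwise disjoint and which are symmetric about each of them.

The proof attaches two invariants $c,w\in\F_q$ to each pair of members
of $\cS\setminus\cR$, and gives two conditions on $(c,w)$ which force a
Fano subplane. Together these conditions cover every pair $L,L'$ such
that $L'$ meets $L^\perp$ in exactly one point. Since a spread covers
$L^\perp$, such a pair exists whenever $L^\perp\notin\cS$, and this
gives~(a). For~(b) we fix $L'$ and let $L$ move along the second regulus.
We then count the suitable positions of $L$ by applying Weil's bound to
curves $Y^2=f(T)$, where the necessary irreducibility comes from the
symmetry established in~(a). Character sums were also used to find
subplanes in \cite{CM}.

\section{The main result}

From now on $q$ is odd, and $\chi$ is the quadratic character of $\F_q$,
with $\chi(0)=0$. For $f\in\F_q[T]$ put
$\sigma(f):=1+\sum_{t\in\F_q}\chi(f(t))$. We use the following standard
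form of Weil's bound.

\begin{lemma}\label{weil}
Let $f\in\F_q[T]$ have even degree $n$ and square leading coefficient.
If $f$ is not a square in $\F_q[T]$, then
$|\sigma(f)|\le(n-2)\sqrt q$.
\end{lemma}

\begin{proof}
Write $f=g^2h$, where $g$ is monic of degree $e$ and $h$ is squarefree.
Then $h$ is nonconstant, so $Y^2-h(T)$ is absolutely irreducible. The
corresponding smooth projective curve has genus $(n-2e-2)/2$, and it has
$q+1+\sigma(h)$ rational points, two of which lie at infinity. Hence
$|\sigma(h)|\le(n-2e-2)\sqrt q$ by \cite{Weil}. The result follows since
$|\sigma(f)-\sigma(h)|\le e$.
\end{proof}

Next we choose coordinates. Identify $V$ with the space of $2\times2$
matrices $X=(x,y)$, with columns $x,y\in\F_q^2$. For a $2\times2$ matrix
$M$ let $L_M$ be the subspace $y=Mx$, and let $L_\infty$ be the subspace
$x=0$. We identify scalars with scalar matrices. All reguli are
equivalent under $\GL(V)$, so we may take
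\[
\cR=\{L_\infty\}\cup\{L_a:a\in\F_q\}.
\]
This regulus covers the quadric $\det X=0$, and each of its members is
its own polar. The maps $X\mapsto gXh^{-1}$ with $g,h\in\GL_2(q)$ form a
group $G$ which preserves $\cR$ and is transitive on it.

Call a two-dimensional subspace \emph{external} if it contains no
nonzero singular matrix. The external subspaces are the $L_M$ for which
$M$ has no eigenvalue in $\F_q$. If a spread contains $\cR$, then all
its other members are external.

For matrices $A,B$ of trace zero put $\langle A,B\rangle:=\frac12\tr(AB)$
and $Q(A):=\langle A,A\rangle=-\det A$. Then $A^2=Q(A)$ and
$AB+BA=2\langle A,B\rangle$. Fix a nonsquare $\nu\in\F_q$, and let $H$
be the set of trace-zero matrices $\xi$ with $Q(\xi)=\nu$. The elements
of $H$ act irreducibly on $\F_q^2$ and are conjugate to one another.
Thus for $\xi,\eta\in H$ the space
\[
L(\xi,\eta):=\{X\in V:\eta X=X\xi\}
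\]
is two-dimensional and external. Conversely, if $L_M$ is external then
$M=s+k\eta$ with $s\in\F_q$, $k\in\F_q^*$ and $\eta\in H$, and the
identity $M^2=2sM-\det M$ gives
\begin{equation}\label{xi}
L_M=L(\xi,\eta),\qquad\text{where }\
\xi=\frac1k\begin{pmatrix}-s&-\det M\\1&s\end{pmatrix}\in H.
\end{equation}
The polarity of $\cR$ comes from the bilinear form
$\det(x,y')+\det(x',y)$. It maps $L_M$ to $L_{\overline M}$, where
$\overline M:=s-k\eta$ is the adjugate of $M$. Hence
$L(\xi,\eta)^\perp=L(\xi,-\eta)$.

\begin{defn}
A pair $L,L'$ of external subspaces has \emph{type} $(c,w)$ if we can
write $L=L(\xi,\eta)$ and $L'=L(\xi',\eta')$ with
$\langle\xi,\xi'\rangle=\nu c$ and $\langle\eta,\eta'\rangle=\nu w$.
\end{defn}

Since $L(-\xi,-\eta)=L(\xi,\eta)$, a pair of type $(c,w)$ also has type
$(-c,-w)$. If $M=s+k\eta$ and $M'=s'+k'\eta'$ with $kk'\ne0$, then
\eqref{xi} shows that $L_M,L_{M'}$ has type $(c,w)$, where
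\begin{equation}\label{type}
\begin{aligned}
\nu kk'c&=ss'-\tfrac12(\det M+\det M'),\\
\nu kk'w&=\tfrac12\tr(MM')-ss'.
\end{aligned}
\end{equation}

\begin{lemma}\label{pairs}
In the notation of the definition, the following hold.
\begin{enumerate}
\item[(i)] $L\cap L'\ne0$ if and only if $c=w$.
\item[(ii)] If $c=\pm1$ then $\xi'=c\xi$, and if $w=\pm1$ then
$\eta'=w\eta$.
\item[(iii)] Any two pairs of type $(c,w)$ are equivalent under $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. A trace-zero matrix $\zeta$ orthogonal to
$\xi\in H$ anticommutes with $\xi$, so its kernel is $\xi$-invariant.
Therefore
\begin{equation}\label{aniso}
\langle\xi,\zeta\rangle=0\ \text{ and }\ Q(\zeta)=0
\quad\text{imply}\quad\zeta=0.
\end{equation}
The matrix $\zeta:=\xi'-c\xi$ is orthogonal to $\xi$ and has
$Q(\zeta)=\nu(1-c^2)$. This and the same argument for $\eta,\eta'$
prove~(ii).

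The group $G$ conjugates the two arguments of $L(\xi,\eta)$
independently. So for~(iii) it suffices to show that two nonzero
trace-zero matrices $\zeta,\zeta_1$, both orthogonal to $\xi$ and with
$Q(\zeta)=Q(\zeta_1)$, are conjugate by an element of the field
$\F_q[\xi]\cong\F_{q^2}$. Now $\zeta_1\zeta^{-1}$ commutes with $\xi$
and has determinant $1$, so it is an element of norm $1$ in this field.
Writing it as $h^{1-q}$, we get
$h\zeta h^{-1}=h^{1-q}\zeta=\zeta_1$.

Finally, a nonzero $X\in L\cap L'$ is invertible and conjugates
$(\xi,\xi')$ to $(\eta,\eta')$, so that $c=w$. Conversely, if $c=w$ then
the previous paragraph provides such an $X$. This proves~(i).
\end{proof}

The next two lemmas construct Fano subplanes. In each case it suffices
to find seven distinct points and seven distinct lines having the
incidences of the Fano plane, since any further incidence would put two
points on two lines.

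\begin{lemma}\label{first}
Let $\cS$ be a spread containing $\cR$ and a pair of distinct external
subspaces of type $(c,w)$. Suppose that, for some
$\varepsilon\in\{1,-1\}$,
\[
\chi(c+1),\,\chi(c-1)\in\{0,\varepsilon\}
\quad\text{and}\quad
\chi(c+w),\,\chi(c-w)\in\{0,-\varepsilon\}.
\]
Then $\pi(\cS)$ has a Fano subplane.
\end{lemma}

\begin{proof}
Since $c^2-1$ is a square (possibly zero), we have $c=(k+k^{-1})/2$ for
some $k\in\F_q^*$. Then $c\pm1=(k\pm1)^2/(2k)$, and at least one of these
is nonzero, so $\chi(2k)=\varepsilon$. Take $\eta,\eta'\in H$ with
$\langle\eta,\eta'\rangle=\nu w$, and put $P:=\eta$ and $P':=k\eta'$. By
\eqref{type} the pair $L_P,L_{P'}$ has type $(c,w)$, so by
Lemma~\ref{pairs}(iii) we may assume that it lies in $\cS$. We have
\[
Q(P\pm P')=\nu(1+k^2\pm2kw)=2k\nu(c\pm w).
\]
Hence $Q(P+P')=\alpha^2$ and $Q(P-P')=\beta^2$ for some
$\alpha,\beta\in\F_q$, and $\beta\ne0$ by Lemma~\ref{pairs}(i).

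Choose $u\ne0$ with $(P+P')u=\alpha u$, and write $u=v_+-v_-$ where
$(P-P')v_\pm=\pm\beta v_\pm$. Both $v_+$ and $v_-$ are nonzero, since
otherwise $u$ would be an eigenvector of $P$. Put $a:=(\alpha+\beta)/2$
and $b:=(\alpha-\beta)/2$. The vectors $(a-P)v_+$ and $(b-P')v_+$ are
equal, and their sum is $(\alpha-P-P')v_+$. Likewise $(a-P')v_-$ and
$(b-P)v_-$ are equal, and their sum is $(\alpha-P-P')v_-$. The two sums
agree by the choice of $u$, so
\[
h:=(a-P)v_+=(b-P')v_+=(a-P')v_-=(b-P)v_-.
\]
Here $h\ne0$ because $P$ has no eigenvalue in $\F_q$. Consider the six
distinct points
\[
(0,0),\ (0,h),\quad (v_+,av_+),\ (v_+,bv_+),\quad
(v_-,av_-),\ (v_-,bv_-).
\]
They lie in pairs on the parallel lines $x=0$, $x=v_+$ and $x=v_-$. They
are also the six pairwise intersections of the lines
\[
y=ax,\qquad y=bx,\qquad y=Px+h,\qquad y=P'x+h.
\]
Together with the common point at infinity of the three parallel lines,
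they form a Fano subplane.
\end{proof}

\begin{lemma}\label{second}
Let $\cS$ be a spread containing $\cR$ and a pair of external subspaces
of type $(c,-c)$. Suppose that $m\in\F_q\setminus\{0,1\}$ and
$r\in\F_q\setminus\{0,\pm1\}$ satisfy
\[
\chi\bigl((m-1)(m-r^2)\bigr)=-1
\quad\text{and}\quad
c^2(m-r^2)(mr^2-1)=r^2(m-1)^2.
\]
Then $\pi(\cS)$ has a Fano subplane.
\end{lemma}

\begin{proof}
Put $t:=(r+1)/2$, so that $t\ne0,1$, and let
\[
M:=\frac1t\begin{pmatrix}m&m(1-t)\\t-1&r\end{pmatrix},\qquad
M':=\frac1t\begin{pmatrix}1&m(1-t)\\t-1&mr\end{pmatrix}.
\]
Then $\det M=\det M'=m$ and $\tr(MM')=2m$. The characteristic
polynomials of $M$ and $M'$ have discriminants $\Delta/t^2$ and
$\Delta'/t^2$, where
\[
\Delta:=(m-1)(m-r^2),\qquad \Delta':=(m-1)(mr^2-1).
\]
By hypothesis $\Delta$ is a nonsquare and
$c^2\Delta\Delta'=r^2(m-1)^4\ne0$. So $\Delta'$ is a nonsquare too, and
$L_M$ and $L_{M'}$ are external. In the notation of \eqref{type} we have
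$\nu k^2=\Delta/(4t^2)$ and $\nu k'^2=\Delta'/(4t^2)$, and the pair
$L_M,L_{M'}$ has type $(c_0,w_0)$ with
\[
\nu kk'c_0=-\nu kk'w_0=\frac{(m+r)(1+mr)}{4t^2}-m
=\frac{r(m-1)^2}{4t^2}.
\]
Thus $w_0=-c_0$ and $c_0^2=r^2(m-1)^4/(\Delta\Delta')=c^2$. Hence this
pair has type $(c,-c)$, and by Lemma~\ref{pairs}(iii) we may assume that
it lies in~$\cS$.

Let $e_1,e_2$ be the standard basis of $\F_q^2$, and consider the seven
distinct points
\begin{gather*}
p_1=(0,0),\qquad p_2=(e_1,e_2),\qquad p_3=(te_1,te_2),\\
p_4=(e_1-e_2,\,0),\qquad p_5=(e_1-m^{-1}e_2,\,0),\\
p_6=(0,\,e_2-me_1),\qquad p_7=(0,\,e_2-e_1).
\end{gather*}
The first three lie on the member $L^*$ of $\cS$ which contains $p_2$,
because $L^*$ is an $\F_q$-subspace. We have
\begin{align*}
M(te_1)&=me_1+(t-1)e_2, & M(e_1-e_2)&=me_1-e_2,\\
M'(te_1)&=e_1+(t-1)e_2, & M'(e_1-m^{-1}e_2)&=e_1-e_2.
\end{align*}
It follows that each triple below lies in a coset of the subspace
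written under it:
\[
\begin{array}{cccccc}
p_1p_4p_5&p_1p_6p_7&p_2p_4p_7&p_2p_5p_6&p_3p_4p_6&p_3p_5p_7\\[2pt]
L_0&L_\infty&L_1&L_m&L_M&L_{M'}
\end{array}
\]
These six lines have distinct directions. None of them is $L^*$, since
$L^*$ is external and $p_4,\dots,p_7$ are nonzero singular matrices. So
the seven points form a Fano subplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Suppose that $\cS$ contains $\cR$ and is not symmetric about it.
Then there is an external $L=L(\xi,\eta)$ in $\cS$ with
$L^\perp\notin\cS$. Choose $L'\in\cS$ containing a nonzero vector of
$L^\perp=L(\xi,-\eta)$. This vector is nonsingular, so $L'$ is external.
If $L,L'$ has type $(c,w)$ then $L^\perp,L'$ has type $(c,-w)$, and hence
$w=-c$ by Lemma~\ref{pairs}(i). The same lemma shows that
$L\cap L^\perp=0$. Therefore $L'\ne L$, so $L\cap L'=0$ and $c\ne0$.
Also $c\ne\pm1$, since otherwise Lemma~\ref{pairs}(ii) would give
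$L'=L^\perp$.

Put $f(T):=(1-T)(1-c^2T)$. This polynomial has distinct roots, so
$\sigma(f)=0$ by Lemma~\ref{weil}. As $Tf(T)$ has three roots in $\F_q$,
we get
\[
\sum_{z\in\F_q}\bigl(1-\chi(z)\bigr)\bigl(1-\chi(f(z))\bigr)
=q+1+\sum_{z\in\F_q}\chi(zf(z))\ge4.
\]
The terms on the left with $z\in\{0,1,c^{-2}\}$ vanish, so there is some
$z$ with $\chi(z)=\chi(f(z))=-1$. Then $c^2z(1-z)/(1-c^2z)=r^2$ for some
$r\in\F_q^*$. Equivalently,
\begin{equation}\label{curve}
c^2z(r^2+1-z)=r^2.
\end{equation}

First assume that $r^2\ne1$, and put $m:=(r^2-z)/(1-z)$. Then $m\ne0$
because $z$ is a nonsquare, and $m-1=(r^2-1)/(1-z)\ne0$. Moreover
\[
m-r^2=z(m-1)\quad\text{and}\quad mr^2-1=(r^2+1-z)(m-1).
\]
In view of \eqref{curve}, Lemma~\ref{second} yields a Fano subplane.

Now assume that $r^2=1$. Then \eqref{curve} says that $c^2z^2+1=2c^2z$,
so $c\pm1=(cz\pm1)^2/(2cz)$ and $\chi(c\pm1)=-\chi(2c)$. Since $c+w=0$
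and $c-w=2c$, Lemma~\ref{first} applies with $\varepsilon=-\chi(2c)$.

\smallskip
(b) Suppose that $\pi(\cS)$ has no Fano subplane. We may assume that the
two reguli are $\cR$ and $\cR'$, and that both contain $L_\infty$. If
$L_{M_0}$ and $L_{M_0+N}$ are two further members of $\cR'$, then $N$ is
invertible. The map $(x,y)\mapsto(x,M_0x+Ny)$ takes $\cR$ to $\cR'$,
since three pairwise skew lines lie in a unique regulus. Thus
\[
\cR'=\{L_\infty\}\cup\{L_{M(t)}:t\in\F_q\},\qquad M(t):=M_0+tN.
\]
Let $P_0+tP_1$ be the trace-zero part of $M(t)$. As $L_{M(t)}$ lies in
$\cS$, either $P_0+tP_1=0$ or $Q(P_0+tP_1)$ is a nonsquare.

We claim that $P_0$ and $P_1$ are linearly dependent. If not, then the
polynomial $Q(P_0+TP_1)$ has degree at most $2$ and takes only nonsquare
values. It must be constant, because a nonconstant polynomial of degree
at most $2$ either has a root in $\F_q$ or has character sum $\pm1$. But
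then $\langle P_0,P_1\rangle=Q(P_1)=0$, and \eqref{aniso} gives $P_1=0$,
which is absurd. This proves the claim. Since $\cR'\ne\cR$, we conclude
that
\[
M(T)=s(T)+k(T)\eta,
\]
where $\eta\in H$, the polynomials $s$ and $k$ have degree at most $1$,
and $k\ne0$.

The spread $\{L_\infty\}\cup\{L_M:M\in\F_q[\eta]\}$ gives a Desarguesian
plane, so it differs from $\cS$. Hence $\cS$ has a member $L_{M'}$ with
$M'=s'+k'\eta'$, where $k'\ne0$ and $\eta'\in H\setminus\{\pm\eta\}$. By
part~(a) we also have $L_{\overline{M'}}\in\cS$. Put
$w:=\langle\eta,\eta'\rangle/\nu$, and note that $w\ne\pm1$ by
Lemma~\ref{pairs}(ii). Define
\[
C(T):=\frac{2s(T)s'-\det M(T)-\det M'}{2\nu k'},
\]
and for $\theta\in\F_q$ let $F_\theta(T):=C(T)-\theta k(T)$. As $N$ is
invertible, all the $F_\theta$ have degree $2$, and they have the same
leading coefficient. Expanding the determinants gives
\begin{align*}
\det\bigl(M(T)-M'\bigr)&=-2\nu k'F_w(T),\\
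\det\bigl(M(T)-\overline{M'}\bigr)&=-2\nu k'F_{-w}(T).
\end{align*}
Since $L_{M'}$ and $L_{\overline{M'}}$ lie in $\cS\setminus\cR'$, the
polynomials $F_w$ and $F_{-w}$ have no roots in $\F_q$, and so are
irreducible. Neither of them divides $F_1$ or $F_{-1}$, because it would
then be equal to that polynomial, whereas $w\ne\pm1$ and $k\ne0$.
Consequently none of the four products $F_{\pm1}F_{\pm w}$ is a square.

For $t\in\F_q$ write $\chi_\theta:=\chi(F_\theta(t))$, and put
\[
\Phi(t):=\frac12\sum_{\varepsilon=\pm1}
(1+\varepsilon\chi_1)(1+\varepsilon\chi_{-1})
(1-\varepsilon\chi_w)(1-\varepsilon\chi_{-w}).
\]
If $k(t)=0$ then the four values $\chi_\theta$ are equal and nonzero, so
$\Phi(t)=0$. If $k(t)\ne0$ then by \eqref{type} the pair
$L_{M(t)},L_{M'}$ has type $(c,w)$ with $c=C(t)/k(t)$, and
$\chi_\theta=\chi(k(t))\chi(c-\theta)$. A nonzero summand in $\Phi(t)$
would then give a Fano subplane by Lemma~\ref{first}. Hence $\Phi$
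vanishes identically. Expanding $\Phi(t)$ and summing over $t$, we obtain
\begin{align*}
0=q+1&+\sigma(F_1F_{-1})+\sigma(F_wF_{-w})+\sigma(F_1F_{-1}F_wF_{-w})\\
&-\sum_{i,j\in\{1,-1\}}\sigma(F_iF_{jw}).
\end{align*}
All seven products have square leading coefficient. Lemma~\ref{weil}
applies to the four products in the second line. Each product $f$ in the
first line satisfies $\sigma(f)\ge-(\deg f-2)\sqrt q$; this follows from
Lemma~\ref{weil} if $f$ is not a square, and from $\sigma(f)>0$ if it
is. Therefore
\[
0\ge q+1-(2+2+6+4\cdot2)\sqrt q=q+1-18\sqrt q,
\]
which is false for $q>324$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flock}]
By \cite{GJ}, the spread of a flock consists in suitable coordinates of
$L_\infty$ and the subspaces $L_M$, where $M$ runs over $q$ additive
cosets of the scalar matrices. As $q$ is odd, we may write it as
\[
\cS=\{L_\infty\}\cup\{L_{u+P}:u\in\F_q,\ P\in\cF\},
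\]
where $\cF$ is a set of $q$ trace-zero matrices containing $0$. Suppose
that $\pi(\cS)$ is non-Desarguesian and has no Fano subplane. Then
$q\le324$ by Theorem~\ref{main}(b).

For $P\in\cF$, the map $(x,y)\mapsto(x,y+Px)$ takes $\cR$ to a regulus
contained in $\cS$, whose polarity maps $L_{u+P'}$ to $L_{u+2P-P'}$. So
Theorem~\ref{main}(a) shows that $2P-P'\in\cF$ for all $P,P'\in\cF$.
Since $0\in\cF$, induction shows that $\cF$ contains all integer
multiples of its elements. Thus $P+P'=2(P/2)-(-P')$ lies in $\cF$. Hence
$\cF$ is an additive group, and $\pi(\cS)$ is a semifield plane. If $q$
were prime then we would have $\cF=\F_qP$ for some $P$, the matrices
defining $\cS$ would form the field $\F_q[P]$, and $\pi(\cS)$ would be
Desarguesian. The ten listed values are the odd prime powers up to $324$
which are not prime.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
In a counterexample the reguli in $\cS$ are pairwise disjoint, by
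Theorem~\ref{main}(b). If a group acts transitively on $\cS$, then the
images of one regulus partition $\cS$. This is impossible since $q+1$
does not divide $q^2+1$. A semifield spread is preserved by a group of
linear maps which fixes one member and is transitive on the other $q^2$.
A regulus containing the fixed member would be invariant under this
group, and so would be all of $\cS$. The images of any other regulus
would partition a set of size $q^2$ into sets of size $q+1$. Both are
impossible.
\end{proof}

\begin{remark}
Replacing $\cR$ by its opposite regulus changes neither the polarity nor
the external members of $\cS$. So if $\cS$ is not symmetric about $\cR$,
then Theorem~\ref{main}(a) also gives a Fano subplane in the plane
derived from $\pi(\cS)$ by means of $\cR$.
\end{remark}

\begin{remark}
The common member of the two reguli in Theorem~\ref{main}(b) is what
gives the polynomials $F_\theta$ the same leading coefficient. For
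disjoint reguli one can form the same character sum, but the argument
above no longer rules out terms of size about $q$ which cancel the main
term. We leave this case open.
\end{remark}

\end{document}
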